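\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

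\title[Intrinsic volumes of the Wiener sausage]{The Wiener sausage: Intrinsic volumes and Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wiener sausage $S_r(t)$ is the closed $r$-neighborhood of a Brownian path in $\R^d$ run up to time $t$. Its expected volume and surface area are known. We determine the expectations of all its other intrinsic volumes, including the Euler characteristic, for all $d\ge2$ and $r,t>0$. The answer is an explicit formula for the Laplace transform in $t$. We first show that these intrinsic volumes exist almost surely in every dimension, which was known for $d\le3$.

We also prove a law of large numbers for each intrinsic volume. As $r\to0$, the number of holes of the planar sausage $S_r(1)$ is asymptotic to $(\log2-\frac12)/(r\log r)^2$, and the Euler characteristic of $S_r(1)$ in $\R^3$ is asymptotic to $-(10-\pi^2)/(4r^2)$.

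The proof adapts Kabluchko's computation of the conic intrinsic volumes of Ornstein--Uhlenbeck spirals. We replace the sausage by a finite union of balls, index its faces by tuples of contact times, factorize the weight of a face along the bridges between these times, and pass to the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
Fix $d\ge2$ and let $W$ be a standard Brownian motion in $\R^d$ started at $0$. Write $\bB$ and $\bS$ for the closed unit ball and the unit sphere in $\R^d$. Let $\kappa_k$ be the volume of the unit ball in $\R^k$, and put $\omega_k:=k\kappa_k$. The \emph{Wiener sausage} is the random compact set
\[
S_r(t):=W[0,t]+r\bB,\qquad r,t>0.
\]
Its expected volume was studied by Kolmogorov--Leontovich~\cite{KL} in the plane, by Spitzer~\cite{Spitzer}, and by Berezhkovskii--Makhnovskii--Suris~\cite{BMS} in arbitrary dimension. For limit theorems on the volume, see Le Gall~\cite{LeGall88,LeGall92}. The expected surface area was found by Rataj--Schmidt--Spodarev~\cite{RSS}; see also Rataj--Winter~\cite{RW}.

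Volume and surface area account for two of the $d+1$ intrinsic volumes $V_0,\ldots,V_d$. Rataj--Spodarev--Meschenmoser~\cite{RSM} took up the remaining ones in dimensions two and three. They proved approximation theorems and estimated the expected Euler characteristic of the planar sausage by simulation, leaving its exact determination open. Honzl~\cite{Honzl} obtained a one-sided asymptotic bound on the planar Euler characteristic. Last~\cite{Last} studied related curvature functions, defined through the support measures of the path. To our knowledge, neither a formula nor the sharp long-time asymptotics of $\Ee V_j(S_r(t))$ has been obtained for any $j\le d-2$. We give both, for all $d$ and $j$.

\medskip
\noindent\emph{Intrinsic volumes of parallel sets.}
For a nonempty compact set $A\subseteq\R^d$, put $\delta_A(x):=\dist(x,A)$ and let $\Sigma_A(x)$ be the set of points of $A$ nearest to $x$. A number $r>0$ is \emph{regular} for $A$ if
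\begin{equation}\label{eq:regular}
x\notin\conv\Sigma_A(x)\qquad\text{whenever }\delta_A(x)=r.
\end{equation}
In this case, by a theorem of Fu~\cite{Fu}, the boundary of $A+r\bB$ is a Lipschitz hypersurface and the closure $X=\{\delta_A\ge r\}$ of its complement has positive reach. By Federer's Steiner formula~\cite{Federer}, there are numbers $V_j(A+r\bB)$ such that
\begin{equation}\label{eq:steiner}
\vol\{z:\dist(z,X)>s\}=\sum_{j=0}^d\kappa_{d-j}(-s)^{d-j}V_j(A+r\bB),
\qquad 0<s<\operatorname{reach}X.
\end{equation}
These are the \emph{intrinsic volumes}, or total curvatures, of $A+r\bB$. Here $V_d$ is the volume, $2V_{d-1}$ is the surface area, and $V_0$ is the Euler characteristic $\chi$; see~\cite{RSM,RZ}.

If $d\le3$, almost every $r$ is regular for any given $A$~\cite{Fu}. This is the reason for the restriction on the dimension in~\cite{RSM}. If $d\ge4$, the non-regular values can fill an interval; see Ferry~\cite{Ferry}. Our first result rules this out for the Brownian path.

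\begin{theorem}[Existence and integrability]\label{thm:regular}
Let $d\ge2$ and $r,t>0$. Almost surely, $r$ is regular for $W[0,t]$. For every $0\le j\le d-1$, the random variable $V_j(S_r(t))$ is integrable, and its expectation is continuous in $t>0$.
\end{theorem}

The proof is in Subsections~\ref{subsec:regularity} and~\ref{subsec:formula}. By Brownian scaling, $V_j(S_r(t))$ has the law of $r^jV_j(S_1(t/r^2))$. It is therefore enough to consider $S(t):=S_1(t)$.

\subsection{Expected intrinsic volumes}
Our formula is built from a kernel on the sphere and a geometric weight.

\medskip
\noindent\emph{The kernel.}
Put $\nu:=d/2-1$. With $K_\alpha$ denoting the modified Bessel function of the second kind, define
\begin{equation}\label{eq:beta}
\beta_\ell(\lambda):=\sqrt{2\lambda}\,
\frac{K_{\ell+\nu-1}(\sqrt{2\lambda})}{K_{\ell+\nu}(\sqrt{2\lambda})},
\qquad \lambda>0,\quad \ell=0,1,\ldots.
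\end{equation}
Let $P_\ell$ be the Legendre polynomial of degree $\ell$ in dimension $d$, normalized by $P_\ell(1)=1$. For $d=2$ this means $P_\ell(\cos\theta)=\cos\ell\theta$. Integrals over $\bS$ are taken with respect to surface measure. For $u,u'\in\bS$, set
\[
Q_0(u,u'):=\frac{2}{\omega_d\,|u-u'|^d}.
\]
For $\lambda>0$, define $Q_\lambda$ by requiring that $Q_0-Q_\lambda$ be the integrable function of $\langle u,u'\rangle$ with Legendre coefficients
\begin{equation}\label{eq:Q}
\int_\bS(Q_0-Q_\lambda)(u,u')\,P_\ell(\langle u,u'\rangle)\,\dint u'=\beta_\ell(\lambda),
\qquad \ell\ge0.
\end{equation}
Proposition~\ref{prop:kernel} shows that this function exists and that $0\le Q_\lambda\le Q_0$.

\medskip
\noindent\emph{The geometric weight.}
For $\bu=(u_1,\ldots,u_m)$ in the $m$-fold product $\bS^m$, let $D(\bu)$ be the $m$-dimensional volume of the parallelepiped spanned by $u_1,\ldots,u_m$. Equip $\bT_m:=\{w\in[0,1]^m:\sum_iw_i=1\}$ with the measure $\dint w=\dint w_1\cdots\dint w_{m-1}$, which is a unit mass if $m=1$. Put
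\[
w\cdot\bu:=\sum_{i=1}^mw_iu_i,\qquad
\Theta_p(\bu):=\int_{\bT_m}|w\cdot\bu|^{-p}\,\dint w,\qquad
\gamma_{m,j}:=\frac{(-1)^{m-1}}{\omega_{d-j}}\binom{d-m}{j}.
\]
For $0\le j\le d-1$ and $\lambda\ge0$, define
\begin{equation}\label{eq:c}
c_j(\lambda):=\sum_{m=1}^{d-j}\gamma_{m,j}\int_{\bS^m}
D(\bu)^2\,\Theta_{d-j}(\bu)\prod_{i=1}^{m-1}Q_\lambda(u_i,u_{i+1})\,\dint\bu .
\end{equation}

\begin{theorem}[Expected intrinsic volumes]\label{thm:formula}
Let $d\ge2$ and $0\le j\le d-1$. The integrals in \eqref{eq:c} are finite for all $\lambda\ge0$, and
\begin{equation}\label{eq:main}
\int_0^\infty\eee^{-\lambda t}\,\Ee V_j(S(t))\,\dint t
=\frac{(d-2+\beta_0(\lambda))^2}{2\lambda^2}\,c_j(\lambda),\qquad\lambda>0.
\end{equation}
\end{theorem}

This is proved in Subsection~\ref{subsec:formula}. By continuity, \eqref{eq:main} determines $\Ee V_j(S(t))$ for every $t>0$. For $j=d-1$ we have $c_{d-1}=\omega_d/2$. In dimension three this gives the known value $4\pi+8\sqrt{2\pi t}+2\pi t$ of the expected surface area.

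In low dimensions the formula simplifies. Fix $u\in\bS$, and let $\mu_\lambda$ be the image of the measure $Q_\lambda(u,u')\,\dint u'$ under the map $u'\mapsto\arccos\langle u,u'\rangle\in[0,\pi]$.

\begin{corollary}[The Euler characteristic for $d=2,3$]\label{cor:low}
Let $\lambda>0$ and write $\beta_\ell=\beta_\ell(\lambda)$. If $d=2$, then
\begin{equation}\label{eq:d2}
\int_0^\infty\eee^{-\lambda t}\,\Ee\chi(S(t))\,\dint t
=\frac{\beta_0^2}{2\lambda^2}\left(1-2\log2+\beta_0-\frac{\beta_1}2
-2\sum_{\ell=2}^\infty\frac{(-1)^\ell\beta_\ell}{\ell^2-1}\right).
\end{equation}
If $d=3$, then
\begin{equation}\label{eq:d3}
\int_0^\infty\eee^{-\lambda t}\,\Ee\chi(S(t))\,\dint t
=\frac1\lambda-\frac{2(1+\sqrt{2\lambda})^2}{\lambda^2}
\iint_{\theta+\theta'>\pi}\cos^2\frac{\theta+\theta'}2\,
\mu_\lambda(\dint\theta)\,\mu_\lambda(\dint\theta').
\end{equation}
\end{corollary}

\subsection{Laws of large numbers}
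The next theorem is a counterpart, for the lower intrinsic volumes, of the Kesten--Spitzer--Whitman theorem on the volume.

\begin{theorem}[Long-time behavior]\label{thm:lln}
Let $0\le j\le d-1$. As $t\to\infty$, we have the following limits in $L^1$:
\[
\frac{V_j(S(t))}{t}\longrightarrow\frac{(d-2)^2}2\,c_j(0)\quad\text{if }d\ge3,
\qquad\quad
\frac{\log^2t}{t}\,V_j(S(t))\longrightarrow2c_j(0)\quad\text{if }d=2.
\]
\end{theorem}

The proof occupies Section~\ref{sec:lln}. For $d\ge4$ we leave the constants $c_j(0)$ as the integrals of algebraic functions given by \eqref{eq:c}. For $d=2,3$ we evaluate them in Subsection~\ref{subsec:low}. Scaling then gives the following result.

\begin{corollary}[Thin sausages for $d=2,3$]\label{cor:thin}
Fix $t>0$ and let $r\to0$. If $d=2$, the number $N_r(t)=1-\chi(S_r(t))$ of bounded components of $\R^2\setminus S_r(t)$ satisfies
\[
(r\log r)^2\,N_r(t)\longrightarrow\Bigl(\log2-\frac12\Bigr)t\qquad\text{in }L^1.
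\]
If $d=3$ and $\mathsf G$ denotes Catalan's constant, then
\[
r^2\chi(S_r(t))\longrightarrow-\frac{10-\pi^2}4\,t,
\qquad
r\,V_1(S_r(t))\longrightarrow4(1-\mathsf G)\,t\qquad\text{in }L^1.
\]
\end{corollary}

The planar statement may be compared with a theorem of Mountford and Le Gall; see~\cite{LeGall92}. It says that the number of components of $\R^2\setminus W[0,1]$ with area greater than $\eps$ is asymptotic to $2\pi/(\eps\log^2\eps)$. That theorem does not determine $N_r(1)$, since one component can contain any number of holes of the sausage.

\subsection{Method and organization of the paper}
Our approach comes from Kabluchko's work~\cite{Kabluchko} on absorption probabilities and conic intrinsic volumes for Ornstein--Uhlenbeck processes. He approximates a Brownian object by polyhedral cones whose faces are indexed by tuples of times. Each face contributes a geometric angle, two persistence probabilities for the ends of the path, and one bridge probability for each gap between the times. After small gaps have been controlled, the sum over faces has a limit, in which a Laplace transform decouples the gaps.

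We use no theorem of~\cite{Kabluchko}, but we follow this scheme, with the exterior of a ball in place of a half-space. The kernel $Q_\lambda$ takes over the role of the Sparre Andersen bridge probabilities. The new difficulty is that the sausage is not convex. The weight of a face becomes singular when the center of the ball is almost absorbed by the convex hull of the contact points; compare \eqref{eq:regular}. We control this event by representing the contact points through random reflections of a Gaussian point.

Some ingredients have earlier sources. Product formulas for face probabilities of random-walk hulls appear in Vysotsky--Zaporozhets~\cite{VZ}. Eldan~\cite{Eldan} studied the Brownian convex hull by sampling the path at Poisson times. Counting empty balls by the Mecke formula is standard for Poisson point clouds~\cite{BA,ENR}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:finite} treats finite unions of balls, and Section~\ref{sec:limits} contains the limits and bounds for the factors attached to a face. The exact formulas are derived in Section~\ref{sec:exact} and the laws of large numbers in Section~\ref{sec:lln}.

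\section{Preliminaries}\label{sec:prelim}
We write $\cH^k$ for Hausdorff measure. The letter $C$ denotes finite constants that depend only on $d$ and on any parameters shown as subscripts.

\subsection{Distance functions}
For a nonempty compact set $A$, put
\[
U_A(x):=\conv\Sigma_A(x)-x,\qquad X_A:=\{\delta_A\ge1\},\qquad
\eps(A):=\inf\{|v|:\delta_A(x)=1,\ v\in U_A(x)\}.
\]
Averaging the inequality $\delta_A(x')^2\le|x'-a|^2$ over $a\in\Sigma_A(x)$ gives
\begin{equation}\label{eq:semiconcave}
\delta_A(x')^2\le\delta_A(x)^2-2\langle x'-x,v\rangle+|x'-x|^2,
\qquad x,x'\in\R^d,\quad v\in U_A(x).
\end{equation}
Suppose that $A_n\to A$ in Hausdorff distance, $x_n\to x$, and $U_{A_n}(x_n)\ni v_n\to v$. Then $v\in U_A(x)$ by Carath\'eodory's theorem. Hence the infimum $\eps(A)$ is attained and is lower semicontinuous in $A$. In particular, $1$ is regular for $A$ if and only if $\eps(A)>0$, and this is an open condition on $A$.

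The next lemma is a quantitative form of facts from~\cite{Fu,RSM}.

\begin{lemma}\label{lem:reach}
Let $A$ be nonempty and compact.
\begin{enumerate}
\item[(a)] If $\delta_A(x)=1$, $v\in U_A(x)$ and $0\le\sigma<1$, then $x$ is the unique point of $X_A$ nearest to $z=x+\sigma v$.
\item[(b)] Every $z$ with $0<\dist(z,X_A)<\eps(A)$ has this form. Thus $\operatorname{reach}X_A\ge\eps(A)$.
\item[(c)] If $\eps(A)>0$ and $A_n\to A$, then $V_j(A_n+\bB)\to V_j(A+\bB)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x'\in X_A$, inequality \eqref{eq:semiconcave} gives $2\langle x'-x,v\rangle\le|x'-x|^2$. Therefore $|x'-z|^2-|x-z|^2\ge(1-\sigma)|x'-x|^2$.

(b) Let $x$ be a point of $X_A$ nearest to $z$, so that $\delta_A(x)=1$. Suppose that $\langle e,v\rangle<0$ for all $v\in U_A(x)$. The one-sided derivative of $\delta_A$ at $x$ in direction $e$ is $\min_{a\in\Sigma_A(x)}\langle e,x-a\rangle>0$. Thus $\delta_A(x+se)>1$ for small $s>0$, which forces $\langle e,z-x\rangle\le0$. Since $0\notin U_A(x)$, the cone $\pos U_A(x)$ is closed, and such vectors $e$ are dense in its polar cone. Hence $z-x=\sigma v$ with $v\in U_A(x)$ and $\sigma\ge0$. Finally, $\sigma<1$ because $|z-x|<\eps(A)\le|v|$.

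(c) The vectors $e$ above show that $X_A$ is the closure of $\{\delta_A>1\}$. Since $\delta_{A_n}\to\delta_A$ uniformly, we get $\dist(\cdot,X_{A_n})\to\dist(\cdot,X_A)$ pointwise. So the left-hand side of \eqref{eq:steiner} converges for all but countably many $s>0$. For large $n$, it is a polynomial of degree at most $d$ on $(0,\eps(A)/2)$ by (b). Hence its coefficients converge.
\end{proof}

\subsection{An integral transformation}
Let $\Phi(a,x)$ be a smooth map from an open subset of $\R^p\times\R^q$ to $\R^k$. Assume that both partial differentials are surjective, and let $J_a$ and $J_x$ be their $k$-dimensional Jacobians. For every Borel function $f\ge0$ on the domain of $\Phi$,
\begin{equation}\label{eq:fibration}
\int_{\R^p}\int_{\{x:\Phi(a,x)=0\}}fJ_a\,\dint\cH^{q-k}\,\dint a
=\int_{\R^q}\int_{\{a:\Phi(a,x)=0\}}fJ_x\,\dint\cH^{p-k}\,\dint x .
\end{equation}
It suffices to check this for continuous $f$ with compact support. If the level $0$ is replaced by $y\in\R^k$, both sides are continuous in $y$. They agree for almost every $y$ by the coarea formula and Fubini's theorem.

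\subsection{Brownian motion killed in the ball}\label{subsec:killed}
For real $n\ge1$, consider Brownian motion killed at rate $n$ while in $\bB$, and let $\zeta$ be its lifetime. We refer to~\cite{CZ} for the standard theory. The transition density $p^{(n)}_s(x,y)$ is continuous, symmetric, rotation invariant, and bounded by the Gaussian one. The resolvent kernel $G_{n,\lambda}:=\int_0^\infty\eee^{-\lambda s}p_s^{(n)}\,\dint s$ inverts the operator $\mathcal L:=\lambda+n\ind_\bB-\frac12\Delta$. For $u,u'\in\bS$, put
\[
q_n(s):=\Pp_u(\zeta>s)=\int_{\R^d}p^{(n)}_s(u,y)\,\dint y,
\qquad Q_{n,\lambda}(u,u'):=nG_{n,\lambda}(u,u').
\]

Let $\varphi_\ell$ be the continuous function with $\varphi_\ell(1)=1$ that is a multiple of $\rho^{-\nu}I_{\ell+\nu}(\rho\sqrt{2(\lambda+n)})$ for $\rho\le1$ and of $\rho^{-\nu}K_{\ell+\nu}(\rho\sqrt{2\lambda})$ for $\rho\ge1$. If $h$ is a spherical harmonic of degree $\ell$, then $\mathcal L$ annihilates $\varphi_\ell(|x|)h(x/|x|)$ away from $\bS$. The recurrences and asymptotics of the modified Bessel functions~\cite[Chapter~10]{DLMF} give
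\begin{align}
\Lambda_\ell=\Lambda_\ell(\lambda)&:=-\varphi_\ell'(1+)=\ell+d-2+\beta_\ell(\lambda),\label{eq:Lambda}\\
\Gamma_\ell&:=\varphi_\ell'(1-)=\sqrt{2(\lambda+n)}-\frac{d-1}2+o(1)
\qquad\text{as }\lambda+n\to\infty.\label{eq:Gamma}
\end{align}
They also give the following facts. We have $\Gamma_0\ge\sqrt n/C$ and $\Lambda_0(\lambda)\le C(1+\sqrt\lambda)$. The numbers $\beta_\ell(\lambda)$ tend to zero as $\lambda\to0$ for fixed $\ell$, and as $\ell\to\infty$ for fixed $\lambda$. If $d=2$, then $\Lambda_0(\lambda)\sim2/\log(1/\lambda)$ as $\lambda\to0$.

The growth rate in Theorem~\ref{thm:lln} will be represented by
\[
b(t):=1+t\quad\text{if }d\ge3,\qquad\quad b(t):=\frac{1+t}{\log^2(\eee+t)}\quad\text{if }d=2.
\]
Note that $1+t\Lambda_0(1/t)^2\le Cb(t)$, and that $b(s)\le Cb(t)$ for $0<s\le t$.

\section{Finite unions of balls}\label{sec:finite}

\subsection{Faces and intrinsic volumes}
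Call a finite set $A\subseteq\R^d$ \emph{generic} if no $d+2$ of its points lie on a sphere, and any $m\le d+1$ of its points are affinely independent and have circumradius different from $1$. Let $A$ be generic and $\delta_A(x)=1$. Then the vectors $a-x$, $a\in\Sigma_A(x)$, are linearly independent. Otherwise $x$ would lie in the affine hull of at most $d+1$ points of $\Sigma_A(x)$, and their circumradius would be $1$. In particular, $1$ is regular for $A$.

For $I=\{a_1,\ldots,a_m\}\subseteq A$ with $1\le m\le d$, define the \emph{face}
\[
F_I:=\{x:\delta_A(x)=1,\ \Sigma_A(x)=I\}.
\]
It is a relatively open subset of a $(d-m)$-dimensional sphere. For $x\in F_I$, write $u_i:=a_i-x$. Define measures $M_m^A$ on pairs $(x,v)$ by
\[
\int g\,\dint M_m^A:=\sum_{|I|=m}\int_{F_I}D(\bu)\int_{\bT_m}g(x,w\cdot\bu)\,\dint w\,\cH^{d-m}(\dint x).
\]
They are concentrated on $\{0<|v|\le1\}$. Put
\[
M^A:=\sum_{m=1}^dM_m^A,\qquad Y(A):=\int|v|^{-d-1}\,\dint M^A.
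\]
For $A=\varnothing$, these quantities and all intrinsic volumes are zero.

\begin{proposition}[Face formula]\label{prop:faces}
If $A$ is generic and $0\le j\le d-1$, then
\begin{equation}\label{eq:faces}
V_j(A+\bB)=\sum_{m=1}^{d-j}\gamma_{m,j}\int|v|^{j-d}\,\dint M_m^A .
\end{equation}
Moreover, if $E\subseteq\{\delta_A=1\}$ is a Borel set and $E^*$ is its open $\frac12$-neighborhood, then
\begin{equation}\label{eq:holder}
\int\ind_E(x)\,|v|^{-d}\,\dint M^A\le C\vol(E^*)^{\frac1{d+1}}\,Y(A)^{\frac d{d+1}}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Normal coordinates.}
For $x\in F_I$ and $\alpha\in[0,\infty)^m$ with $\sigma:=\sum_i\alpha_i<1$, put
\[
z:=x+\sum_i\alpha_iu_i=(1-\sigma)x+\sum_i\alpha_ia_i .
\]
By Lemma~\ref{lem:reach}(a), $z$ determines $x$, hence also $I$ and $\alpha$. The tangent space of $F_I$ is orthogonal to $u_1,\ldots,u_m$, so the map $(x,\alpha)\mapsto z$ has Jacobian $(1-\sigma)^{d-m}D(\bu)$. Write $\alpha=\sigma w$, so that $\dint\alpha=\sigma^{m-1}\dint\sigma\,\dint w$. Then Lebesgue measure on the set of these points $z=x+\sigma v$ is the image of
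\begin{equation}\label{eq:normal}
\sum_{m=1}^d(1-\sigma)^{d-m}\sigma^{m-1}\,\dint\sigma\,M_m^A(\dint x,\dint v),\qquad0<\sigma<1.
\end{equation}

\emph{Step 2: The Steiner polynomial.}
For $0<s<\eps(A)$, Lemma~\ref{lem:reach} and \eqref{eq:normal} yield
\begin{align*}
\vol\{z:0<\dist(z,X_A)\le s\}
&=\sum_{m=1}^d\int\!\!\int_0^{s/|v|}(1-\sigma)^{d-m}\sigma^{m-1}\,\dint\sigma\,\dint M_m^A\\
&=\sum_{m=1}^d\sum_{j=0}^{d-m}(-1)^{d-m-j}\binom{d-m}j\frac{s^{d-j}}{d-j}\int|v|^{j-d}\,\dint M_m^A .
\end{align*}
Comparison with \eqref{eq:steiner} proves \eqref{eq:faces}.

\emph{Step 3: The local bound.}
If $x\in E$, then $z\in E+\bB$. Thus \eqref{eq:normal} gives $M^A(E\times\R^d)\le C\vol(E+\bB)$. Taking a maximal $1$-separated subset of $E$ shows that $\vol(E+\bB)\le4^d\vol(E^*)$. Now \eqref{eq:holder} follows from H\"older's inequality.
\end{proof}

To prove regularity we must also let the radius vary. For generic $A$ and Borel $g\ge0$, put
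\begin{equation}\label{eq:L}
L^A(g):=\sum_{m=1}^{d+1}\sum_{|I|=m}\int_{\{x:\Sigma_A(x)=I\}}\int_{\conv I}
g(\delta_A(x),y-x)\,\cH^{m-1}(\dint y)\,\cH^{d+1-m}(\dint x).
\end{equation}
Here $x$ runs over a Voronoi face and $y$ over the dual Delaunay simplex. These two sets lie in orthogonal flats of complementary dimensions.

For $\bu\in\bS^m$, let $\widetilde D(\bu)$ be the volume of the parallelepiped spanned by $u_{i+1}-u_i$, $1\le i<m$, with $\widetilde D=1$ if $m=1$. Then $D(\bu)$ equals $\widetilde D(\bu)$ times the distance from $0$ to the affine hull of $u_1,\ldots,u_m$. Hence
\begin{equation}\label{eq:DD}
D(\bu)^2\,\Theta_p(\bu)\le\widetilde D(\bu)^2\,\Theta_{d-1}(\bu),\qquad p\le d+1.
\end{equation}

\subsection{Sampling the path at Poisson times}
Let $\Pi_1\subseteq\Pi_2\subseteq\cdots$ be Poisson processes on $(0,\infty)$ of rates $1,2,\ldots$, independent of $W$. Fix $t>0$ and put
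\[
A_n=A_n(t):=\{W_s:s\in\Pi_n,\ s\le t\}.
\]
Given $\Pi_n$, these points have a joint density. Almost surely, therefore, all the sets $A_n$ are generic. They converge almost surely to $W[0,t]$. For $\bu\in\bS^m$ and real $n\ge1$, define
\begin{equation}\label{eq:R}
R_{n,t}(\bu):=n^m\int_{0<s_1<\cdots<s_m<t}q_n(s_1)\,
\prod_{i=1}^{m-1}p^{(n)}_{s_{i+1}-s_i}(u_i,u_{i+1})\;q_n(t-s_m)\,\dint s .
\end{equation}
This is the analogue of the product of persistence and bridge probabilities in~\cite{Kabluchko}. It is a convolution in $t$. Writing $\widehat q_n$ for the Laplace transform of $q_n$, we have
\begin{equation}\label{eq:Rhat}
\int_0^\infty\eee^{-\lambda t}R_{n,t}(\bu)\,\dint t
=n\,\widehat q_n(\lambda)^2\prod_{i=1}^{m-1}Q_{n,\lambda}(u_i,u_{i+1}).
\end{equation}

\begin{proposition}[Factorization along contact times]\label{prop:mecke}
For $1\le m\le d$, $p\ge0$ and Borel $g\ge0$,
\begin{align}
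\Ee\int|v|^{-p}\,\dint M_m^{A_n}
&=\int_{\bS^m}R_{n,t}(\bu)\,D(\bu)^2\,\Theta_p(\bu)\,\dint\bu,\label{eq:EM}\\
\Ee L^{A_n}(g)
&=\sum_{m=1}^{d+1}\int_0^\infty\rho^{d-1}\int_{\bS^m}R_{n\rho^2,t/\rho^2}(\bu)\,\widetilde D(\bu)^2
\int_{\bT_m}g(\rho,\rho\,w\cdot\bu)\,\dint w\,\dint\bu\,\dint\rho.\label{eq:EL}
\end{align}
\end{proposition}

\begin{proof}
Order the points of $I$ by their times $s_1<\cdots<s_m$. The multivariate Mecke formula~\cite[Theorem~4.4]{LP} replaces the sum over $I$ by $n^m$ times an integral over these times. Condition on $W_{s_i}=a_i$, and let $x$ be at distance $1$ from each $a_i$. Then $x\in F_I$ precisely when no other sample point lies in $x+\bB$. Given $W$, this has probability $\exp(-n\int_0^t\ind_{x+\bB}(W_s)\,\dint s)$. By the Markov property, the conditional expectation of this quantity, multiplied by the density of $(a_1,\ldots,a_m)$, equals
\[
p^{(n)}_{s_1}(-x,u_1)\prod_{i=1}^{m-1}p^{(n)}_{s_{i+1}-s_i}(u_i,u_{i+1})\;q_n(t-s_m).
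\]
Apply \eqref{eq:fibration} to $\Phi=(|a_i-x|-1)_{i\le m}$ on the set where the vectors $a_i-x$ are linearly independent. We have $J_a=1$ and $J_x=D(\bu)$. So $\cH^{d-m}(\dint x)\,\dint a_1\cdots\dint a_m$ turns into $D(\bu)\,\dint\bu\,\dint x$, with $x$ ranging over $\R^d$. By symmetry, $\int p^{(n)}_{s_1}(-x,u_1)\,\dint x=q_n(s_1)$. This proves \eqref{eq:EM}.

For \eqref{eq:EL}, write $a_i=x+\rho u_i$ and repeat the argument with the ball $x+\rho\bB$. Keep $a_1$ fixed and apply \eqref{eq:fibration} to $\Phi=(|a_i-x|-|a_1-x|)_{2\le i\le m}$, for which $J_a=1$ and $J_x=\widetilde D(\bu)$. Then use polar coordinates for $a_1-x$. In this way $\cH^{d+1-m}(\dint x)\,\dint a_1\cdots\dint a_m$ turns into $\rho^{m(d-1)}\widetilde D(\bu)\,\dint\bu\,\dint\rho\,\dint x$. Further, $\cH^{m-1}(\dint y)=\rho^{m-1}\widetilde D(\bu)\,\dint w$. By Brownian scaling, the weight \eqref{eq:R} is replaced by $\rho^{-(m-1)d}R_{n\rho^2,t/\rho^2}(\bu)$. The powers of $\rho$ combine to $\rho^{d-1}$.
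\end{proof}

\section{Scaling limits of the face weights}\label{sec:limits}

\subsection{The two ends of the path}

\begin{lemma}\label{lem:ends}
For every $\lambda>0$,
\begin{equation}\label{eq:qlimit}
\lim_{n\to\infty}\sqrt n\,\widehat q_n(\lambda)=\frac{\Lambda_0(\lambda)}{\sqrt2\,\lambda}.
\end{equation}
For all $n\ge1$ and $s>0$,
\begin{equation}\label{eq:qbounds}
s\,q_n(s)\le\int_0^sq_n(s')\,\dint s'\le C\sqrt{\frac{s\,b(s)}n},
\qquad n\,(q_n*q_n)(s)\le Cb(s).
\end{equation}
\end{lemma}

\begin{proof}
The function $g(x):=\int G_{n,\lambda}(x,y)\,\dint y$ is a bounded radial $C^1$ solution of $\mathcal Lg=1$, and it equals $\widehat q_n(\lambda)$ on $\bS$. Hence $g-1/\lambda$ is a multiple of $\varphi_0(|x|)$ outside $\bB$, and $g-1/(\lambda+n)$ is such a multiple inside $\bB$. Matching the radial derivatives gives
\[
\widehat q_n(\lambda)=\frac{\Lambda_0/\lambda+\Gamma_0/(\lambda+n)}{\Lambda_0+\Gamma_0}.
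\]
Together with \eqref{eq:Gamma}, this proves \eqref{eq:qlimit}. It also shows that $\widehat q_n(\lambda)\le C(\Lambda_0+\sqrt\lambda)/(\lambda\sqrt n)$. The first part of \eqref{eq:qbounds} follows, because $q_n$ is nonincreasing and $\int_0^sq_n\le\eee\,\widehat q_n(1/s)$. For the second part, use
\[
(q_n*q_n)(s)\le2q_n(s/2)\int_0^{s/2}q_n\le\frac4s\Bigl(\int_0^sq_n\Bigr)^2.\qedhere
\]
\end{proof}

\subsection{The bridges}
From now on, $\eta:=1/(2d)$.

\begin{proposition}[Limit of the bridge kernel]\label{prop:kernel}
For every $\lambda>0$, the kernel $Q_\lambda$ defined by \eqref{eq:Q} exists. It is nonnegative and increases to $Q_0$ as $\lambda\downarrow0$. For all $n\ge1$,
\begin{equation}\label{eq:Qbound}
Q_{n,\lambda}(u,u')\le C_\lambda|u-u'|^{-d-\eta}.
\end{equation}
If $F(\bu)\prod_{i<m}|u_{i+1}-u_i|^{-d-\eta}$ is integrable on $\bS^m$, then
\begin{equation}\label{eq:Qlimit}
\lim_{n\to\infty}\int_{\bS^m}F(\bu)\prod_{i=1}^{m-1}Q_{n,\lambda}(u_i,u_{i+1})\,\dint\bu
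=\int_{\bS^m}F(\bu)\prod_{i=1}^{m-1}Q_\lambda(u_i,u_{i+1})\,\dint\bu .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The upper bound.}
Put $\delta:=|u-u'|/4\le1/2$. Let $\tau$ be the exit time from $u+\delta\bB$, and put $p_*:=\Pp_u(\tau<\zeta)$. Optional stopping for $|W_s-u|^2-d\cdot s$ gives $\delta^2\Pp_u(\tau\le\zeta\wedge\delta^2)\le d\,\Ee_u(\zeta\wedge\delta^2)$. Also $\delta^2\Pp_u(\zeta>\delta^2)\le\Ee_u(\zeta\wedge\delta^2)$. By \eqref{eq:qbounds},
\[
p_*\le\frac{d+1}{\delta^2}\int_0^{\delta^2}q_n(s)\,\dint s\le\frac C{\delta\sqrt n}.
\]
Apply the strong Markov property at $\tau$, use the symmetry of $G_{n,\lambda}$, and repeat the argument at $u'$. We obtain
\[
G_{n,\lambda}(u,u')\le p_*^2\sup_{|z-z'|\ge2\delta}G_{n,\lambda}(z,z')\le C_\lambda\,p_*^2\,\delta^{2-d-\eta}.
\]
The last step compares $G_{n,\lambda}$ with the free resolvent kernel; the exponent $\eta$ absorbs the logarithm when $d=2$. This proves \eqref{eq:Qbound}.

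\emph{Step 2: Legendre coefficients.}
Fix $u$ and abbreviate $P_\ell=P_\ell(\langle u,u'\rangle)$. The function $\varphi_\ell(|x|)P_\ell(\langle u,x/|x|\rangle)$ is continuous and belongs to the Sobolev space $H^1(\R^d)$. In the sense of distributions, $\mathcal L$ maps it to the measure $\frac12(\Lambda_\ell+\Gamma_\ell)P_\ell\,\dint u'$ on $\bS$. Applying the resolvent and evaluating at $u$ gives $\int_\bS G_{n,\lambda}(u,u')P_\ell\,\dint u'=2/(\Lambda_\ell+\Gamma_\ell)$. By \eqref{eq:Gamma},
\[
\int_\bS Q_{n,\lambda}\,(1-P_\ell)\,\dint u'
=\frac{2n}{\Lambda_0+\Gamma_0}-\frac{2n}{\Lambda_\ell+\Gamma_\ell}
\longrightarrow\Lambda_\ell-\Lambda_0 .
\]

\emph{Step 3: Weak convergence.}
Regard $|u-u'|^{d+\eta}Q_{n,\lambda}$ as a function of the angle between $u$ and $u'$. By \eqref{eq:Qbound}, these functions are bounded in $L^\infty[0,\pi]$. Let $|u-u'|^{d+\eta}Q_\lambda$ be a weak-$*$ limit point. Since $(1-P_\ell)|u-u'|^{-d-\eta}$ is integrable on $\bS$,
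\begin{equation}\label{eq:moments}
\int_\bS Q_\lambda\,(1-P_\ell)\,\dint u'=\Lambda_\ell-\Lambda_0=\ell+\beta_\ell-\beta_0,\qquad\ell\ge1.
\end{equation}
The functions $(1-P_\ell(x))/(1-x)$, $\ell\ge1$, span all polynomials. So \eqref{eq:moments} determines $Q_\lambda$, and the whole sequence converges. Tensor products of bounded weak-$*$ convergent sequences converge in the same sense. The image of $F\prod_i|u_{i+1}-u_i|^{-d-\eta}\,\dint\bu$ under the vector of the $m-1$ consecutive angles has an integrable density. This gives \eqref{eq:Qlimit}.

\emph{Step 4: Identification.}
The kernels $Q_{n,\lambda}$ are nonnegative and nonincreasing in $\lambda$, and $Q_\lambda$ inherits both properties. By monotone convergence, its limit as $\lambda\downarrow0$ satisfies \eqref{eq:moments} with right-hand side $\ell$. The same holds for $Q_0$. To see this, divide the Poisson integral
\[
\int_\bS\frac{1-\rho^2}{\omega_d|\rho u-u'|^d}\,(1-P_\ell)\,\dint u'=1-\rho^\ell
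\]
by $1-\rho$ and let $\rho\uparrow1$, using $|\rho u-u'|^2\ge\rho|u-u'|^2$ for domination. Thus $Q_\lambda\uparrow Q_0$, and
\[
\int_\bS(Q_0-Q_\lambda)(1-P_\ell)\,\dint u'=\beta_0-\beta_\ell .
\]
The Ces\`aro means of the $P_\ell$ are bounded by $1$ and tend to zero almost everywhere, while $\beta_\ell\to0$. Fatou's lemma shows that $Q_0-Q_\lambda$ is integrable. Dominated convergence then shows that its integral is $\beta_0$, and \eqref{eq:Q} follows.
\end{proof}

\subsection{Small gaps and near absorption}
The kernel in \eqref{eq:Qbound} is singular when consecutive contact points are close. The weight $\Theta_{d-1}$ is singular when the origin is close to $\conv\{u_1,\ldots,u_m\}$. The next lemma handles the two singularities together.

\begin{lemma}\label{lem:integrable}
For $1\le m\le d+1$,
\[
\mathcal I_m:=\int_{\bS^m}\widetilde D(\bu)^2\,\Theta_{d-1}(\bu)\prod_{i=1}^{m-1}|u_{i+1}-u_i|^{-d-\eta}\,\dint\bu<\infty .
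\]
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Let $k:=m-1\ge1$ and $\vartheta:=1-1/d$. Note that $d\vartheta=d-1$ and $\vartheta+\eta<1$.

\emph{Step 1: Random reflections.}
Let $u_1,e_1,\ldots,e_k$ be independent and uniform on $\bS$, and let $O_i$ be the reflection in $e_i^\perp$. Put $u_{i+1}:=O_1\cdots O_iu_1$.

If $2\alpha$ is the angle between $u_1$ and $O_iu_1$, then $\sin\alpha=|\langle u_1,e_i\rangle|$. So the density of $\alpha$ is proportional to $\cos^{d-2}\alpha$. Under surface measure, the half-angle has density proportional to $(\sin\alpha\cos\alpha)^{d-2}$. Hence, given $u_1$, the density of $O_iu_1$ at $u'$ is proportional to $|u'-u_1|^{2-d}$. Consequently, $\bu$ has density proportional to $\prod_{i\le k}|y_i|^{2-d}$, where
\[
y_i:=u_{i+1}-u_i=-2\langle u_1,e_i\rangle\,O_1\cdots O_{i-1}e_i .
\]
It follows that
\[
\mathcal I_m=C\,\Ee\Bigl[\widetilde D(\bu)^2\,\Theta_{d-1}(\bu)\prod_{i=1}^k|y_i|^{-2-\eta}\Bigr].
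\]
Almost surely, $y_1,\ldots,y_k$ span the $k$-dimensional space $E:=\lin\{e_1,\ldots,e_k\}$.

\emph{Step 2: Integration over the simplex.}
The component of $v=w\cdot\bu$ orthogonal to $E$ has length $h:=\dist(u_1,E)$. Denoting the component in $E$ by $v_E$, we have
\[
|v|^{1-d}\le|v_E|^{-k\vartheta}h^{-(d-k)\vartheta},
\]
where the last factor is absent if $k=d$. The map $w\mapsto v_E$ has Jacobian $\widetilde D(\bu)$, and its image has volume $\widetilde D(\bu)/k!$. Among subsets of $E$ with given volume, the centered ball maximizes the integral of $|v_E|^{-k\vartheta}$. Therefore $\Theta_{d-1}(\bu)\le C\widetilde D(\bu)^{-\vartheta}h^{-(d-k)\vartheta}$. Since $\widetilde D(\bu)\le\prod_i|y_i|$, we conclude that
\[
\mathcal I_m\le C\,\Ee\Bigl[\dist(u_1,E)^{-(d-k)\vartheta}\prod_{i=1}^k|\langle u_1,e_i\rangle|^{-\vartheta-\eta}\Bigr].
\]

\emph{Step 3: A Gaussian point.}
The expression in brackets is homogeneous in $u_1$. So it suffices to prove finiteness after replacing $u_1$ by an independent standard Gaussian vector $Z$ in $\R^d$. Given $e_1,\ldots,e_k$, the components of $Z$ in $E$ and $E^\perp$ are independent. The expectation therefore equals
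\[
\Ee|Z'|^{-(d-k)\vartheta}\cdot\Ee|Z|^{-k(\vartheta+\eta)}\cdot
\bigl(\Ee|\langle u_1,e_1\rangle|^{-\vartheta-\eta}\bigr)^k,
\]
where $Z'$ is standard Gaussian in $\R^{d-k}$. All factors are finite because $\vartheta+\eta<1$ and $k\le d$.
\end{proof}

\begin{corollary}[Uniform bounds]\label{cor:uniform}
Put $B_{n,t}:=\sum_{m=1}^{d+1}\int_{\bS^m}R_{n,t}\,\widetilde D^2\,\Theta_{d-1}\,\dint\bu$. For all $n\ge1$ and $t,\lambda>0$,
\begin{equation}\label{eq:B}
B_{n,t}\le C_\lambda\,b(t)\,\eee^{\lambda t},
\qquad\limsup_{n\to\infty}B_{n,t}\le Cb(t).
\end{equation}
Moreover, $\Ee Y(A_n(t))\le B_{n,t}$ for integer $n$.
\end{corollary}

\begin{proof}
In \eqref{eq:R}, keep the gaps $s_{i+1}-s_i$ fixed and integrate over $s_1$. This produces the factor $n(q_n*q_n)(t-s_m+s_1)\le Cb(t)$. The gaps sum to at most $t$, so
\[
R_{n,t}(\bu)\le Cb(t)\,\eee^{\lambda t}\prod_{i=1}^{m-1}Q_{n,\lambda}(u_i,u_{i+1}).
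\]
The first bound in \eqref{eq:B} follows from \eqref{eq:Qbound} and Lemma~\ref{lem:integrable}. For the second, take $\lambda=1/t$ and use \eqref{eq:Qlimit}, the inequality $Q_{1/t}\le Q_0\le C|u-u'|^{-d-\eta}$, and Lemma~\ref{lem:integrable}. The last assertion follows from \eqref{eq:EM} and \eqref{eq:DD}.
\end{proof}

\section{Exact formulas for the Wiener sausage}\label{sec:exact}

\subsection{Almost sure regularity}\label{subsec:regularity}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:regular}]
We may assume that $r=1$. Put $A:=W[0,t]$, and let $\Omega_0$ be the event that $1$ is not regular for $A$. For $0<\eps<1/20$, let
\[
g_\eps(\rho,v):=\ind\{|\rho^2-1|\le60\eps^2,\ |v|\le8\eps\}.
\]

\emph{Step 1: A lower bound on $\Omega_0$.}
We use Minty's parametrization of a subdifferential~\cite{Minty}. Choose $x_0$ with $\delta_A(x_0)=1$ and $0\in U_A(x_0)$. For $z\in x_0+\eps\bB$, let $x$ minimize the strongly convex function
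\[
|x-z|^2-\tfrac12\delta_{A_n}(x)^2=\max_{a\in A_n}\bigl(|x-z|^2-\tfrac12|x-a|^2\bigr).
\]
The optimality condition reads $v:=2(z-x)\in U_{A_n}(x)$. Equivalently, $z=(x+y)/2$ with $y:=x+v\in\conv\Sigma_{A_n}(x)$. In particular, $x$ stays in a bounded set.

Put $\rho:=\delta_{A_n}(x)$ and $\xi:=x-x_0$. For all large $n$, uniformly in $z$, we have $\rho^2\le\delta_A(x)^2+\eps^2$. Apply \eqref{eq:semiconcave} to $A$ at $x_0$ and to $A_n\subseteq A$ at $x$. This gives
\[
\rho^2\le1+|\xi|^2+\eps^2,\qquad
1\le\delta_{A_n}(x_0)^2\le\rho^2+2\langle\xi,v\rangle+|\xi|^2 .
\]
Since $v=2(z-x_0)-2\xi$, these inequalities imply $2|\xi|^2\le4\eps|\xi|+\eps^2$. Hence $|\xi|\le3\eps$, $|v|\le8\eps$, and $|\rho^2-1|\le60\eps^2$. Thus the midpoints of the pairs $(x,y)$ counted by $L^{A_n}(g_\eps)$ cover $x_0+\eps\bB$. On each product set in \eqref{eq:L}, the midpoint map multiplies measure by $2^{-d}$. Therefore $L^{A_n}(g_\eps)\ge\kappa_d\eps^d$ for all large $n$.

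\emph{Step 2: An upper bound in expectation.}
We have $\int_{\bT_m}\ind\{\rho|w\cdot\bu|\le8\eps\}\,\dint w\le(8\eps/\rho)^{d-1}\Theta_{d-1}(\bu)$. By \eqref{eq:EL} and \eqref{eq:B}, for $n\ge2$,
\[
\Ee L^{A_n}(g_\eps)\le(8\eps)^{d-1}\int_{|\rho^2-1|\le60\eps^2}B_{n\rho^2,t/\rho^2}\,\dint\rho\le C_t\,\eps^{d+1}.
\]
Fatou's lemma and Step~1 give $\Pp(\Omega_0)\le C_t\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Passage to the limit}\label{subsec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula} and end of the proof of Theorem~\ref{thm:regular}]
Finiteness of the integrals in \eqref{eq:c} follows from $0\le Q_\lambda\le Q_0$, inequality \eqref{eq:DD}, and Lemma~\ref{lem:integrable}.

\emph{Step 1: Convergence in $L^1$.}
By regularity and Lemma~\ref{lem:reach}(c), $V_j(A_n+\bB)\to V_j(S(t))$ almost surely. Proposition~\ref{prop:faces} gives
\[
|V_j(A_n+\bB)|\le C\vol(S_2(t))^{\frac1{d+1}}\,Y(A_n)^{\frac d{d+1}}.
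\]
Here $\vol S_2(t)$ is integrable, and $\Ee Y(A_n)$ is bounded by Corollary~\ref{cor:uniform}. By H\"older's inequality, the sequence is uniformly integrable. Hence $V_j(S(t))$ is integrable and $\Ee V_j(A_n+\bB)\to\Ee V_j(S(t))$.

\emph{Step 2: Continuity in $t$.}
Define the shell $H(t):=S_2(t)\setminus S_{1/4}(t)$. For all large $n$, it contains the open $\frac12$-neighborhood of $\{\delta_{A_n}=1\}$. Proposition~\ref{prop:faces}, Fatou's lemma, H\"older's inequality and \eqref{eq:B} show that, for every event $\mathcal E$,
\begin{equation}\label{eq:UI}
\Ee\bigl[|V_j(S(t))|\ind_{\mathcal E}\bigr]
\le C\bigl(\Ee[\vol(H(t))\ind_{\mathcal E}]\bigr)^{\frac1{d+1}}\,b(t)^{\frac d{d+1}}.
\end{equation}
Thus $V_j(S(t))$ is uniformly integrable over bounded sets of times. If $t_k\to t>0$, then $V_j(S(t_k))\to V_j(S(t))$ almost surely by Lemma~\ref{lem:reach}(c). So the expectation is continuous.

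\emph{Step 3: The Laplace transform.}
Put
\[
J^{(n)}_{m,j}(\lambda):=\int_{\bS^m}D(\bu)^2\,\Theta_{d-j}(\bu)\prod_{i=1}^{m-1}Q_{n,\lambda}(u_i,u_{i+1})\,\dint\bu .
\]
Equations \eqref{eq:faces}, \eqref{eq:EM} and \eqref{eq:Rhat} yield
\[
\int_0^\infty\eee^{-\lambda t}\,\Ee V_j(A_n(t)+\bB)\,\dint t
=n\,\widehat q_n(\lambda)^2\sum_{m=1}^{d-j}\gamma_{m,j}J^{(n)}_{m,j}(\lambda).
\]
By Corollary~\ref{cor:uniform} with parameter $\lambda/2$, the integrand on the left is bounded in absolute value by $C_\lambda b(t)\eee^{-\lambda t/2}$. So the left-hand side converges to that of \eqref{eq:main}. By \eqref{eq:qlimit}, \eqref{eq:Qlimit}, \eqref{eq:DD} and Lemma~\ref{lem:integrable}, the right-hand side converges to $\Lambda_0(\lambda)^2c_j(\lambda)/(2\lambda^2)$. In view of \eqref{eq:Lambda}, this proves \eqref{eq:main}.
\end{proof}

\subsection{Dimensions two and three}\label{subsec:low}

\begin{proof}[Proof of Corollary~\ref{cor:low} and evaluation of the constants]
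For linearly independent $u_1,\ldots,u_m$, polar coordinates show that $D(\bu)\Theta_m(\bu)$ is the $(m-1)$-dimensional volume of the spherical simplex with these vertices. For two vectors at angle $\theta$, this gives $D^2\Theta_2=\theta\sin\theta$. Hence, in every dimension,
\begin{equation}\label{eq:codim2}
c_{d-2}(\lambda)=\frac{\omega_d}{2\pi}\left(d-1-\int_0^\pi\theta\sin\theta\,\mu_\lambda(\dint\theta)\right).
\end{equation}

\emph{The plane.}
Here $\mu_0(\dint\theta)=\dint\theta/(2\pi\sin^2(\theta/2))$. Therefore
\[
\int_0^\pi\theta\sin\theta\,\mu_0(\dint\theta)=\frac4\pi\int_0^{\pi/2}\alpha\cot\alpha\,\dint\alpha=2\log2,
\qquad c_0(0)=1-2\log2 .
\]
Integrate the uniformly convergent series
\[
\theta\sin\theta=1-\frac{\cos\theta}2-2\sum_{\ell=2}^\infty\frac{(-1)^\ell\cos\ell\theta}{\ell^2-1}
\]
against the finite measure $\mu_0-\mu_\lambda$, using \eqref{eq:Q}. Substituting the result into \eqref{eq:codim2} and \eqref{eq:main} gives \eqref{eq:d2}.

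\emph{Three dimensions: the formula.}
Let $\lambda\ge0$ and $z:=\sqrt{2\lambda}$. Then $\beta_0=z$ and $\beta_1=z^2/(1+z)$. So \eqref{eq:moments} gives
\[
\int_0^\pi(1-\cos\theta)\,\mu_\lambda(\dint\theta)=\frac1{1+z}.
\]
The term $m=1$ of $c_0(\lambda)$ equals $1$. For $m=2$ we have $\Theta_3=\cos^{-2}(\theta/2)$, so that $D^2\Theta_3=2(1-\cos\theta)$. This term therefore equals $-2/(1+z)$.

For $m=3$, fix $u_2$ and let $\theta,\theta'$ be its angles with $u_1,u_3$. Let $\phi\in(0,\pi)$ be the angle of the spherical triangle at $u_2$. Then $D(\bu)=\sin\theta\sin\theta'\sin\phi$. The area of the triangle is $2\arg(1+\varrho\eee^{\mathrm i\phi})$, where $\varrho:=\tan(\theta/2)\tan(\theta'/2)$. For $\varrho\le1$ we expand the logarithm, and for $\varrho>1$ we first use $\arg(1+\varrho\eee^{\mathrm i\phi})=\phi-\arg(1+\varrho^{-1}\eee^{\mathrm i\phi})$. This gives
\[
\frac1\pi\int_0^\pi2\arg(1+\varrho\eee^{\mathrm i\phi})\sin\phi\,\dint\phi
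=\varrho-\frac{(\varrho-1)^2}\varrho\,\ind_{\{\varrho>1\}}.
\]
After multiplication by $\sin\theta\sin\theta'$, the right-hand side becomes
\[
(1-\cos\theta)(1-\cos\theta')-4\cos^2\frac{\theta+\theta'}2\,\ind_{\{\theta+\theta'>\pi\}}.
\]
Integrating against $\mu_\lambda\otimes\mu_\lambda$ and adding the three terms, we find
\begin{equation}\label{eq:c03}
c_0(\lambda)=\frac{z^2}{(1+z)^2}-4\iint_{\theta+\theta'>\pi}\cos^2\frac{\theta+\theta'}2\,\mu_\lambda(\dint\theta)\,\mu_\lambda(\dint\theta').
\end{equation}
Together with \eqref{eq:main}, this proves \eqref{eq:d3}.

\emph{Three dimensions: the constants.}
In the variable $\alpha=\theta/2$, the measure $\mu_0$ is $\cos\alpha\,\dint\alpha/(2\sin^2\alpha)$. Thus
\[
\int_0^\pi\theta\sin\theta\,\mu_0(\dint\theta)=2\int_0^{\pi/2}\alpha\Bigl(\frac1{\sin\alpha}-\sin\alpha\Bigr)\dint\alpha=4\mathsf G-2,
\]
and \eqref{eq:codim2} gives $c_1(0)=8(1-\mathsf G)$. By \eqref{eq:c03},
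\[
-c_0(0)=\iint_{\substack{0<\alpha,\alpha'<\pi/2\\ \alpha+\alpha'>\pi/2}}
(1-\cot\alpha\cot\alpha')^2\cos\alpha\cos\alpha'\,\dint\alpha\,\dint\alpha'=T_0-2T_1+T_2,
\]
where $T_k$ is the contribution of $(\cot\alpha\cot\alpha')^k$. Integrating first over $\alpha'$, we obtain $T_0=1-\pi/4$ and
\begin{align*}
T_1&=\int_0^{\pi/2}\frac{\cos^2\alpha}{\sin\alpha}\bigl(\artanh(\sin\alpha)-\sin\alpha\bigr)\,\dint\alpha=\frac{\pi^2}4-\frac{3\pi}4,\\
T_2&=\int_0^{\pi/2}\frac{\cos^2\alpha\,(1-\cos\alpha)}{1+\cos\alpha}\,\dint\alpha=4-\frac{5\pi}4 .
\end{align*}
For $T_1$ we used that the integrals of $\artanh(\sin\alpha)/\sin\alpha$ and $\artanh(\sin\alpha)\sin\alpha$ over $(0,\pi/2)$ are $\pi^2/4$ and $\pi/2$, respectively. Hence $c_0(0)=\pi^2/2-5$.
\end{proof}

\section{Laws of large numbers}\label{sec:lln}
Put $a_d:=(d-2)^2/2$ for $d\ge3$ and $a_2:=2$. Fix $0\le j\le d-1$ and write $\xi_t:=V_j(S(t))/b(t)$. We have to show that $\xi_t\to a_dc_j(0)$ in $L^1$.

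\subsection{Asymptotics of the expectation}

\begin{proposition}\label{prop:mean}
As $t\to\infty$, we have $\Ee\xi_t\to a_dc_j(0)$.
\end{proposition}

\begin{proof}
The functions $\sqrt n\,q_n(s)$ are nonincreasing and bounded by $C\sqrt{b(s)/s}$. By Helly's theorem and \eqref{eq:qlimit}, a subsequence converges almost everywhere to a nonincreasing function $f\ge0$ with Laplace transform $\Lambda_0(\lambda)/(\sqrt2\lambda)$. Fatou's lemma and \eqref{eq:qbounds} give $f*f\le Cb$.

The function $\Lambda_0$ is slowly varying at $0$. Karamata's Tauberian theorem for monotone densities~\cite[Section~XIII.5]{Feller} yields $f(t)\sim\Lambda_0(1/t)/\sqrt2$. Since $(f*f)(t)$ lies between $2f(t)\int_0^{t/2}f$ and $2f(t/2)\int_0^{t/2}f$, it follows that
\[
(f*f)(t)\sim tf(t)^2\sim a_d\,b(t).
\]

Each $J^{(n)}_{m,j}$ is the Laplace transform of a positive measure on $[0,\infty)$, namely the distribution of the sum of the gaps under the corresponding weights. By the extended continuity theorem~\cite[Section~XIII.1]{Feller}, its limit as $n\to\infty$ is also such a transform. The limit measure is finite, because $Q_\lambda\uparrow Q_0$ and the integrals in \eqref{eq:c} are finite at $\lambda=0$. Hence $c_j$ is the Laplace transform of a finite signed measure $\pi_j$ with total mass $c_j(0)$. By \eqref{eq:main}, for almost every $t$,
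\[
\Ee\xi_t=\int_{[0,t)}\frac{(f*f)(t-s)}{b(t)}\,\pi_j(\dint s).
\]
The integrand is bounded by $C$ and tends to $a_d$ for each fixed $s$. Dominated convergence gives the claim along a set of times with null complement. Continuity of $\Ee\xi_t$ extends it to all times.
\end{proof}

\subsection{Splitting the path}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
\emph{Step 1: Uniform integrability.}
We claim that $\vol(H(t))/b(t)$, $t\ge2$, is bounded in $L^2$. If $d\ge3$, then $\vol S_2(t)$ is at most a sum of $\lceil t\rceil$ copies of the square-integrable variable $\vol S_2(1)$. If $d=2$, we use two classical estimates. For each fixed $\rho>0$, as $t\to\infty$,
\[
\Ee\vol S_\rho(t)=\frac{2\pi t}{\log t}+O\Bigl(\frac t{\log^2t}\Bigr),
\qquad
\operatorname{Var}\vol S_\rho(t)=O\Bigl(\frac{t^2}{\log^4t}\Bigr).
\]
The first is due to Spitzer~\cite{Spitzer} and the second to Le Gall~\cite{LeGall88}; see also~\cite[Chapter~VIII]{LeGall92}. Subtracting the cases $\rho=2$ and $\rho=1/4$ proves the claim. By \eqref{eq:UI}, the family $(\xi_t)_{t\ge2}$ is uniformly integrable.

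\emph{Step 2: Overlap of different pieces.}
Fix an integer $N\ge2$ and cut $[0,t]$ into $N$ intervals of equal length. Let $S^i_\rho$, $H^i$ and $A_n^i$ denote the sausage, the shell and the sample belonging to the $i$th interval. Put
\[
\mathcal O_t:=\bigcup_{i\ne i'}\bigl(H^i\cap S_2^{i'}\bigr).
\]
We show that $\Ee\vol\mathcal O_t=o(b(t))$. By time reversal, it suffices to consider $i<i'$. Conditioning on the path up to the end of the $i$th interval gives, for every $\rho>0$,
\[
\Ee\vol(H^i\cap S_2^{i'})\le\kappa_d\rho^d+\Ee\vol(H^i)\,\sup_{|x|\ge\rho}\Pp(x\in S_2(t)).
\]
Take $\rho=\log t$ if $d\ge3$ and $\rho=\sqrt t/\log^2t$ if $d=2$, so that $\rho^d=o(b(t))$. If $d\ge3$, the supremum is at most $(2/\rho)^{d-2}$. If $d=2$, start the Brownian motion at distance $\rho$ from the target, and distinguish whether it reaches distance $\sqrt t\log t$ before time $t$. This bounds the supremum by
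\[
\frac{\log(\sqrt t\log t/\rho)}{\log(\sqrt t\log t/2)}+o(1)=o(1).
\]
Since $\Ee\vol(H^i)\le Cb(t)$ by Step~1, the assertion follows.

\emph{Step 3: Approximate additivity.}
Let $E_n$ be the set of points at distance at most $1$ from two or more of the sets $A_n^i$. On $\{x\notin E_n\}$, the measures $M_m^{A_n}$ and $\sum_iM_m^{A_n^i}$ coincide. On $E_n$, all these measures are carried by points $x$ with $\delta_{A_n^i}(x)=1$ and $\delta_{A_n^{i'}}(x)\le1$ for some $i\ne i'$. For all large $n$, the open $\frac12$-neighborhood of the set of such points lies in $\mathcal O_t$. Proposition~\ref{prop:faces} therefore gives
\[
\Bigl|V_j(A_n+\bB)-\sum_{i=1}^NV_j(A_n^i+\bB)\Bigr|
\le C_N\vol(\mathcal O_t)^{\frac1{d+1}}\Bigl(Y(A_n)+\sum_{i=1}^NY(A_n^i)\Bigr)^{\frac d{d+1}}.
\]
Let $n\to\infty$. Fatou's lemma, H\"older's inequality, Corollary~\ref{cor:uniform} and Step~2 yield
\[
\Ee\Bigl|V_j(S(t))-\sum_{i=1}^NV_j(S_1^i)\Bigr|
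\le C_N(\Ee\vol\mathcal O_t)^{\frac1{d+1}}\,b(t)^{\frac d{d+1}}=o(b(t)).
\]

\emph{Step 4: Conclusion.}
By translation invariance, the variables $V_j(S_1^i)$ are independent copies of $V_j(S(t/N))$. Moreover, $Nb(t/N)/b(t)\to1$. Denoting independent copies of $\xi_s$ by $\xi_s^1,\ldots,\xi_s^N$, we obtain from Step~3 and Proposition~\ref{prop:mean} that
\[
\limsup_{t\to\infty}\Ee|\xi_t-a_dc_j(0)|
\le\sup_{s\ge2}\Ee\Bigl|\frac1N\sum_{i=1}^N\bigl(\xi_s^i-\Ee\xi_s\bigr)\Bigr|.
\]
Truncate the variables at a level $K$. The right-hand side is then seen to be at most
\[
\frac K{\sqrt N}+2\sup_{s\ge2}\Ee\bigl[|\xi_s|\ind_{\{|\xi_s|>K\}}\bigr].
\]
Let $N\to\infty$ and then $K\to\infty$, using Step~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
The variable $V_j(S_r(t))$ has the law of $r^jV_j(S(t/r^2))$, and $\log^2(t/r^2)\sim4\log^2r$. Apply Theorem~\ref{thm:lln} with the constants from Subsection~\ref{subsec:low}. These are $c_0(0)=1-2\log2$ for $d=2$, and $c_0(0)=\pi^2/2-5$ and $c_1(0)=8(1-\mathsf G)$ for $d=3$. Finally, the planar sausage is a connected compact surface with boundary, so its Euler characteristic equals $1-N_r(t)$.
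\end{proof}

\end{document}
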